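\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Extreme class numbers: an elementary proof]{Extreme class numbers of real quadratic fields: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Lamzouri's theorem that the number of real quadratic fields of discriminant at most $x$ whose class number attains the conjectured maximal order lies between $x^{1/2-1/\log\log x}$ and $x^{1/2+o(1)}$. The proof uses no information on the zeros of $L$-functions, and it does not use the quadratic large sieve.
\end{abstract}

\maketitle

\section{Introduction}

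How large can the class number of a real quadratic field be? Let $d>1$ be a fundamental discriminant and $\chi_d=\leg{d}{\cdot}$. Let $\mathrm{Cl}_d$, $h^+(d)$ and $\varepsilon_d$ be the class group, the narrow class number and the fundamental unit of $\mathbb{Q}(\sqrt d)$, and let $\varepsilon_d^+$ be the least unit of norm $+1$ exceeding $1$. Dirichlet's formula (see \cite[Chapter 6]{Da}) reads
\begin{equation}\label{Dirichlet}
2|\mathrm{Cl}_d|\log\varepsilon_d=h^+(d)\log\varepsilon_d^+=\sqrt d\,L(1,\chi_d).
\end{equation}
We adopt the normalization of the class number with which Y. Lamzouri \cite{La} works, namely
\begin{equation}\label{Normal}
h(d):=\frac{\sqrt d\,L(1,\chi_d)}{\log\varepsilon_d},\qquad\text{so that}\qquad h^+(d)\le h(d)=2|\mathrm{Cl}_d|.
\end{equation}

Under the Generalized Riemann Hypothesis, J. E. Littlewood \cite{Li} showed that $L(1,\chi_d)\le(2e^\gamma+o(1))\log\log d$, where $\gamma$ is Euler's constant. As $\varepsilon_d>\sqrt d/2$, this gives $h(d)\le(4e^\gamma+o(1))\sqrt d\,(\log\log d)/\log d$. The work of A. Granville and K. Soundararajan \cite{GS} supports the conjecture that both constants can be halved. In the other direction, H. L. Montgomery and P. J. Weinberger \cite{MW} found infinitely many $d$ with $h(d)\gg\sqrt d\,(\log\log d)/\log d$. Lamzouri \cite[Theorem 1.2]{La} reached the conjectured constant, and determined roughly how often it is attained. Our purpose is to give a simpler proof of his theorem.

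\begin{thm}\label{Main}
Let $x$ be large, and let $\F(x)$ be the set of discriminants $d\le x$ of real quadratic fields.
\begin{itemize}
\item[(a)] At least $x^{1/2-1/\log\log x}$ of the $d\in\F(x)$ satisfy
\begin{equation}\label{Extreme}
h(d)\ge(2e^\gamma+o(1))\sqrt d\cdot\frac{\log\log d}{\log d}.
\end{equation}
\item[(b)] Whichever function tending to zero is taken in \eqref{Extreme}, at most $x^{1/2+o(1)}$ of the $d\in\F(x)$ satisfy this inequality.
\end{itemize}
Both statements also hold with $h^+(d)$ in place of $h(d)$.
\end{thm}

In \cite{La} the quantity \eqref{Normal} is simply called the class number, the factor $2$ in \eqref{Dirichlet} being omitted. In terms of $|\mathrm{Cl}_d|$, the constant obtained there and here is $e^\gamma$. The constant $2e^\gamma$ for $|\mathrm{Cl}_d|$ would require $L(1,\chi_d)$ to be twice its conjectured maximum.

The proof in \cite{La} rests on the approximation of $L(1,\chi)$ by a short Euler product \cite[Proposition 2.2]{GS}, which comes from zero-density estimates and the large sieve. Part (a) also uses the count of square-free values of $4n^2+1$ from \cite{MW}, and a bound for moments of order about $\log x/\log\log x$ over this family. Part (b) also uses the quadratic large sieve of D. R. Heath-Brown \cite{HB}. The later construction in \cite{CFGKY}, which does not aim at the sharp constant, relies on the same Euler product approximation. Recently, Y. Jiang, Y.-K. Lau and Z. Tang \cite{JLT} found a shorter proof of the quadratic large sieve, and the zero-free half-plane announced in \cite{OAI} could take the place of the density estimates. These remain substantial theorems.

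Three observations let us do without all of these inputs. First, we take discriminants $r(q^2r+1)$ with $r\equiv1\pmod q$, and we average only over this progression, in which all the small primes already split. A second moment then replaces the high moments. Since both factors are linear in $r$, a union bound gives square-freeness.

Second, to shorten the Euler product we remove its first factors from $L(1,\chi_d)$ itself, without taking logarithms. What remains is the series of a periodic function of mean zero, which can be truncated trivially. Thus zeros never enter.

Third, part (b) tolerates $x^{1/2}$ exceptions, and this is the number of squares up to $x$. We may therefore sum over all integers instead of fundamental discriminants. The main difficulty of the quadratic large sieve, which is to remove the squares, disappears, and a short recursion by Poisson summation suffices.

Apart from \eqref{Dirichlet}, we quote only textbook facts: the estimates $\prod_{p\le y}p\le4^y$ and $\prod_{p\le y}(1-1/p)^{-1}\sim e^\gamma\log y$ of Chebyshev and Mertens, the divisor bound, Poisson summation, and the value of the quadratic Gauss sum. Throughout, $p$ and $p'$ are primes and
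$$z=\lceil(\log x)^{20}\rceil.$$

\section{Constructing fields with extreme class number: proof of Theorem \ref{Main}, part (a)}

We want many fields that have a small unit and in which every small prime splits. In this section we put
$$y=\frac{\log x}{(\log\log x)^2},\qquad q=4\prod_{p\le y}p,\qquad N=\left\lfloor\frac{\sqrt x}{4q^2}\right\rfloor.$$
Then $q\le4^{y+1}=x^{o(1)}$ and $N=x^{1/2-O(1/(\log\log x)^2)}$. For $N<n\le2N$ let
$$r_n=qn+1,\qquad d_n=r_n(q^2r_n+1).$$
The two factors of $d_n$ are at most $3qN$ and $4q^3N$ respectively. Hence the $d_n$ are distinct integers in $[N^2,x]$, all congruent to $1$ modulo $q$.

\begin{lem}\label{Family}
For all but $O(N/\sqrt y)$ integers $n\in(N,2N]$, the number $d_n$ is square-free and
$$\Bigg|\sum_{y<p\le z}\frac1p\leg{d_n}{p}\Bigg|\le y^{-1/4}.$$
\end{lem}

\begin{proof}
The two factors of $d_n$ are coprime to each other and to $q$. So if $p^2\mid d_n$, then $p^2$ divides one of them, $y<p\le2\sqrt{q^3N}$, and $n$ lies in one of two classes modulo $p^2$. The number of such $n$ is at most
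$$\sum_{y<p\le2\sqrt{q^3N}}2\left(\frac N{p^2}+1\right)\ll\frac Ny.$$

Now let $p>y$. When $n$ runs over the residues modulo $p$, so does $r_n$. Writing $\bar r$ for the inverse of $r$ modulo $p$, we get
$$\sum_{n\bmod p}\leg{d_n}{p}=\sum_{r=1}^{p-1}\leg{q^2+\bar r}{p}=-\leg{q^2}{p}=-1.$$
By the Chinese Remainder Theorem, $\sum_{N<n\le2N}\leg{d_n}{pp'}=N/(pp')+O(pp')$ for distinct $p,p'>y$. Therefore
$$\sum_{N<n\le2N}\Bigg(\sum_{y<p\le z}\frac1p\leg{d_n}{p}\Bigg)^2\le N\sum_{p>y}\frac1{p^2}+N\Bigg(\sum_{p>y}\frac1{p^2}\Bigg)^2+O(z^2)\ll\frac Ny,$$
and the lemma follows from Chebyshev's inequality.
\end{proof}

The next proposition disposes of the primes beyond $z$. It is a weak form of \cite[Proposition 2.2]{GS}, and it serves for both parts of the theorem.

\begin{pro}\label{Short}
For all but at most $x^{1/3}$ of the $d\in\F(x)$ we have, uniformly for $2\le w\le z$,
\begin{equation}\label{Euler}
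L(1,\chi_d)=\prod_{p\le w}\left(1-\frac{\chi_d(p)}p\right)^{-1}\exp\Bigg(\sum_{w<p\le z}\frac{\chi_d(p)}p+O\left(\frac1{\log w}\right)\Bigg).
\end{equation}
\end{pro}

Its proof needs only a crude mean value estimate.

\begin{lem}\label{Gram}
If $M\ge x^3$ and the $b_m$ are real, then
$$\sum_{d\in\F(x)}\Bigg(\sum_{m\le M}b_m\chi_d(m)\Bigg)^2\le2M\sum_{m\le M}b_m^2.$$
\end{lem}

\begin{proof}
Let $A$ be the matrix $(\chi_d(m))_{d,m}$. The square of its norm is the largest eigenvalue of $AA^{T}$, which is at most the largest absolute row sum of $AA^T$. The diagonal entries of $AA^T$ are at most $M$. The others are at most $x^2$ in absolute value, because $\chi_d\chi_{d'}$ is a non-principal character modulo $dd'$ when $d\ne d'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Short}]
Since $\sum_{p>w}p^{-2}\ll1/w$, it suffices to treat $w=z$. Let $P=\prod_{p\le z}p$, and let $\psi_d$ be the character modulo $dP$ induced by $\chi_d$. It is non-principal, so its partial sums are bounded by $dP\le x4^z$. By partial summation, the terms $n>8^zz$ contribute $O(x2^{-z})$ to $L(1,\psi_d)$. Thus
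\begin{equation}\label{Blocks}
L(1,\chi_d)\prod_{p\le z}\left(1-\frac{\chi_d(p)}p\right)=L(1,\psi_d)=1+\sum_VT_V(d)+O(x2^{-z}),
\end{equation}
where $V$ runs over the integers $2^jz$ with $0\le j<3z$, and
$$T_V(d)=\sum_{\substack{V<n\le2V\\(n,P)=1}}\frac{\chi_d(n)}n.$$

Fix $V$, and let $k$ be the least integer with $V^k\ge x^3$. Note that $k=o(\log x)$. We have
$$T_V(d)^k=\sum_{V^k<m\le(2V)^k}\frac{c(m)}m\chi_d(m),$$
where $c(m)$ counts the ordered factorizations of $m$ into $k$ integers of $(V,2V]$ coprime to $P$. In particular $\sum_mc(m)/m\le(\sum_{V<n\le2V}1/n)^k\le1$.

We claim that $c(m)\le x^{3/10+o(1)}$. This is clear if $k=1$. If $k\ge2$, then $m\le2^kV^{2(k-1)}\le x^{6+o(1)}$. Moreover, if $c(m)\neq0$ then $m$ has at most $\log m/\log z$ prime factors, counted with multiplicity, and each must be placed in one of $k$ factors. As $k\le\log x\le z^{1/20}$, we find that $c(m)\le k^{\log m/\log z}\le m^{1/20}$, which proves the claim.

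Lemma \ref{Gram} now gives
$$\sum_{d\in\F(x)}T_V(d)^{2k}\le2(2V)^k\sum_m\frac{c(m)^2}{m^2}\le2^{k+1}\max_mc(m)\le x^{3/10+o(1)}.$$
Hence $|T_V(d)|\le(\log V)^{-2}$ with at most $(\log V)^{4k}x^{3/10+o(1)}$ exceptions. Here $(\log V)^{4k}=x^{o(1)}$, since $\log z\le\log V\le3z$ and so
$$k\log\log V\le\log\log V+3\log x\cdot\frac{\log\log V}{\log V}=o(\log x).$$
There are $3z=x^{o(1)}$ values of $V$, so there are at most $x^{1/3}$ exceptions in all. For every other $d$,
$$\sum_V|T_V(d)|\le\sum_{j\ge0}\frac1{(\log z+j\log2)^2}\ll\frac1{\log z},$$
and \eqref{Blocks} yields the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}, part (a)]
Since $8\mid q$, a square-free $d_n$ belongs to $\F(x)$ and has $\chi_{d_n}(p)=1$ for all $p\le y$. After discarding the exceptions to Lemma \ref{Family} and Proposition \ref{Short}, we are left with $(1+o(1))N\ge x^{1/2-1/\log\log x}$ discriminants $d=d_n$. For these, \eqref{Euler} with $w=y$ and Mertens' theorem give
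$$L(1,\chi_d)=(e^\gamma+o(1))\log y=(e^\gamma+o(1))\log\log d.$$
The identity $(2q^2r_n+1)^2-4q^2d=1$ shows that $2q^2r_n+1+2q\sqrt d$ is a unit of norm $+1$, and that it lies between $1$ and $5q\sqrt d$. Thus $\log\varepsilon_d^+\le(1/2+o(1))\log d$. By \eqref{Dirichlet} and \eqref{Normal},
\[
h(d)\ge h^+(d)\ge(2e^\gamma+o(1))\sqrt d\cdot\frac{\log\log d}{\log d}.\qedhere
\]
\end{proof}

\section{Fields with extreme class number are rare: proof of Theorem \ref{Main}, part (b)}

As in \cite{La}, we use the fact that \eqref{Extreme} forces either a small fundamental unit or a value of $L(1,\chi_d)$ beyond Littlewood's bound. The first possibility is handled by a well-known count.

\begin{lem}\label{Pell}
For fixed $\epsilon>0$, at most $x^{1/2+\epsilon+o(1)}$ of the $d\in\F(x)$ have $\varepsilon_d\le d^{1+\epsilon}$.
\end{lem}

\begin{proof}
Write $\varepsilon_d=(t+u\sqrt d)/2$ with $t,u\ge1$ and $t^2-du^2=\pm4$. Then $u\le2x^{1/2+\epsilon}$ and $t\le2u\sqrt x$, and $d$ is determined by $t$, $u$ and the sign. For each sign, the congruence $t^2\equiv\pm4$ has at most $2$ solutions modulo an odd prime power and at most $8$ modulo a power of $2$. By the divisor bound it has at most $x^{o(1)}$ solutions modulo $u^2$. So the number of $d$ is at most
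\[
x^{o(1)}\sum_{u\le2x^{1/2+\epsilon}}\left(\frac{2\sqrt x}u+1\right)\le x^{1/2+\epsilon+o(1)}.\qedhere
\]
\end{proof}

The second possibility is just as rare.

\begin{pro}\label{Littlewood}
For all but at most $x^{1/2+o(1)}$ of the $d\in\F(x)$ we have
$$L(1,\chi_d)\le(2e^\gamma+o(1))\log\log x.$$
\end{pro}

We shall deduce this from the fact that few integers $n$ can make $\leg np$ biased on many disjoint sets of primes at once. Let $Y\ge2$ and $\eta=Y^{-1/2}$. For $k\ge0$, let $\cP_k$ be the class of functions on $\mathbb Z$ of the form
$$F(n)=\prod_{\nu=1}^k\big(\eta+|S_\nu(n)|^2\big),\qquad S_\nu(n)=\sum_{p\in I_\nu}a_p\leg np,$$
where $I_1,\dots,I_k$ are disjoint (possibly empty) sets of odd primes up to $Y$, and the $a_p$ are complex numbers with
\begin{equation}\label{Coeff}
|a_p|\le\eta,\qquad\sum_{p\in I_\nu}|a_p|\le1.
\end{equation}

\begin{lem}\label{Key}
As $k$ and $Y$ both tend to infinity we have, uniformly for $F\in\cP_k$,
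$$\sum_{0<|n|\le Y^k}F(n)\le Y^{k/2+o(k)}.$$
\end{lem}

\begin{proof}
Put
$$U(k)=Y^{-k/2}\sup_{F\in\cP_k}\sum_{0<|n|\le Y^k}F(n).$$
Each factor of $F$ is at most $2$, so trivially $U(k)\le2^{k+1}Y^{k/2}$. We shall prove that for all integers $s\ge1$ and $k\ge2s$,
\begin{equation}\label{Recursion}
U(k)\ll6^kY^{1/2}\Big(Y^{s/2}+\max_{0\le l\le k-2s}U(l)\Big),
\end{equation}
with an absolute implied constant. This implies the lemma. Indeed, fix $\epsilon>0$, and apply \eqref{Recursion} repeatedly with the single value $s=\lceil\epsilon k\rceil$. After at most $1/\epsilon$ steps we reach an index $l<2s$, for which the trivial bound gives $U(l)\le2^{k+1}Y^s$. Hence
$$U(k)\ll_\epsilon\big(6^kY^{1/2}\big)^{1+1/\epsilon}Y^s=Y^{\epsilon k+o(k)},$$
and $\epsilon$ is arbitrary.

To prove \eqref{Recursion} we drop $s$ factors of $F$, so that Poisson summation will shorten the sum. Let $j=k-s$. For real $t$, let $S_{\nu,t}$ be $S_\nu$ with $a_p$ replaced by $a_pp^{it}$, and define
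\begin{align*}
F_t(n)&=\prod_{\nu=1}^j\big(\eta+|S_{\nu,t}(n)|^2\big),\\
G_t(n)&=\prod_{\nu=1}^j\Bigg(2\eta+\sum_{\substack{p,p'\in I_\nu\\p\ne p'}}a_p\overline{a_{p'}}\,(pp')^{it}\leg n{pp'}\Bigg)=\sum_mc_mm^{it}\leg nm.
\end{align*}
Then $F_t\in\cP_j$. Since the $I_\nu$ are disjoint, the last sum is over odd square-free $m\le Y^{2j}$. The $c_m$ do not depend on $t$ or $n$, and $c_1=(2\eta)^j$.

The sum over $p\ne p'$ is $S_{\nu,t}(n)\overline{S_{\nu,-t}(n)}$ without its diagonal terms, whose absolute values total at most $\eta$ by \eqref{Coeff}. So the $\nu$-th factor of $G_0$ is real and at least $\eta+|S_\nu|^2$, while that of $G_t$ has modulus at most
$$3\eta+|S_{\nu,t}S_{\nu,-t}|\le3\big(\eta+|S_{\nu,t}|^2\big)^{1/2}\big(\eta+|S_{\nu,-t}|^2\big)^{1/2}.$$
It follows that
\begin{equation}\label{Compare}
0<F\le2^sG_0\qquad\text{and}\qquad|G_t|\le3^j(F_t+F_{-t}).
\end{equation}

Let $X=2Y^k$ and $W(u)=(\sin(\pi u)/(\pi u))^2$, so that $\widehat W(u)=\max(0,1-|u|)$. For odd square-free $m\ge1$ we have
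\begin{equation}\label{Poisson}
\sum_{n\in\mathbb Z}\leg nmW\left(\frac nX\right)=\frac X{\sqrt m}\sum_{n\in\mathbb Z}\leg nm\widehat W\left(\frac{nX}m\right).
\end{equation}
For $m\equiv1\pmod4$ this is Poisson summation for a primitive character with Gauss sum $\sqrt m$, and for $m\equiv3\pmod4$ both sides vanish because the character is odd. On the right, the term $n=0$ vanishes unless $m=1$. If $m\le Y^{2j}$, then so do all terms with $|n|>Y^{2j-k}=Y^{k-2s}$. In the remaining terms we separate $m$ from $n$ by the Mellin inversion formula
$$\widehat W(u)=\int_{\mathbb R}|u|^{-1/2-it}\kappa(t)\,dt\quad(u\ne0),\qquad\kappa(t)=\frac1{2\pi(\frac12+it)(\frac32+it)}.$$
Multiplying \eqref{Poisson} by $c_m$ and summing over $m$, we obtain
\begin{equation}\label{Dual}
\sum_{n\in\mathbb Z}G_0(n)W\left(\frac nX\right)=X(2\eta)^j+\int_{\mathbb R}X^{1/2-it}\sum_{0<|n|\le Y^{k-2s}}\frac{G_t(n)}{|n|^{1/2+it}}\,\kappa(t)\,dt.
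\end{equation}

In the range $Y^{l-1}<|n|\le Y^l$, where $0\le l\le k-2s$, we bound all but $l$ factors of $F_{\pm t}$ by $2$. This gives
$$\sum_{0<|n|\le Y^{k-2s}}\frac{F_{\pm t}(n)}{|n|^{1/2}}\le\sum_{l=0}^{k-2s}2^{j-l}Y^{1/2}U(l)\le2^{j+1}Y^{1/2}\max_{l\le k-2s}U(l).$$
Finally, $\kappa$ is integrable, $W\ge0$, and $W(n/X)\ge4/\pi^2$ for $|n|\le Y^k$. So \eqref{Compare} and \eqref{Dual} yield
$$\sum_{0<|n|\le Y^k}F(n)\ll2^s\Big(2^jY^{k-j/2}+6^jY^{(k+1)/2}\max_{l\le k-2s}U(l)\Big).$$
Since $k-j/2=(k+s)/2$, this proves \eqref{Recursion}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Littlewood}]
Let
$$\delta=(\log\log x)^{-2},\qquad K=\lceil\delta^{-1}\log x\rceil,\qquad w=4K^2,$$
so that $\log w\sim2\log\log x$. By Proposition \ref{Short} and Mertens' theorem, it is enough to show that $\sum_{w<p\le z}\chi_d(p)/p\le o(1)$ with at most $x^{1/2+o(1)}$ exceptions. We split this sum into $O(\log\log x)$ dyadic pieces. As $\delta\log\log x\to0$, it then suffices to show, uniformly for $2w\le Y\le2z$, that at most $x^{1/2+o(1)}$ positive integers $n\le x$ satisfy
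\begin{equation}\label{Bias}
\sum_{Y/2<p\le\min(Y,z)}\frac1p\leg np>2\delta.
\end{equation}

There are at most $Y/4+1$ primes in this sum, so we can distribute them among $K$ sets $I_1,\dots,I_K$ of at most $Y/(2K)$ elements each. Put $a_p=K/p$. Then $a_p\le2K/Y\le Y^{-1/2}$, so \eqref{Coeff} holds, and the left side of \eqref{Bias} is the average of $S_1(n),\dots,S_K(n)$. Each $S_\nu(n)$ is at most $1$. Hence \eqref{Bias} forces at least $\delta K\ge\log x$ of them to exceed $\delta$.

Let $k=\lceil\log x/\log Y\rceil$, so that $k\asymp\log x/\log\log x$ and $x\le Y^k\le x^{1+o(1)}$. By Lemma \ref{Key}, any $k$ prescribed sums $S_\nu(n)$ simultaneously exceed $\delta$ for at most $\delta^{-2k}x^{1/2+o(1)}$ positive integers $n\le x$. The number of solutions of \eqref{Bias} is therefore at most $\binom Kk\delta^{-2k}x^{1/2+o(1)}$. This is the required bound, because
\[
\binom Kk\delta^{-2k}\le\left(\frac{eK}{k\delta^2}\right)^k=(\log\log x)^{O(k)}=x^{o(1)}.\qedhere
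\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}, part (b)]
Since $h^+(d)\le h(d)$, we need only consider $h(d)$. Fix $\epsilon>0$. Discard the $d\le\sqrt x$ and the exceptions to Proposition \ref{Littlewood}, which together number at most $x^{1/2+o(1)}$. Every remaining $d\in\F(x)$ has $L(1,\chi_d)\le(2e^\gamma+o(1))\log\log d$. If it also satisfies \eqref{Extreme}, then
$$\log\varepsilon_d=\frac{\sqrt d\,L(1,\chi_d)}{h(d)}\le(1+\epsilon)\log d$$
once $x$ is large. By Lemma \ref{Pell} there are at most $x^{1/2+\epsilon+o(1)}$ such $d$. As $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\section*{Acknowledgements}

Several ideas above are borrowed. Making the small primes split within a family with small units is the method of Montgomery and Weinberger \cite{MW}. The discriminants $q^2r^2+r$ and their units are of the classical Richaud--Degert type. They are used in \cite{CFGKY} with $r$ fixed and $q$ varying, the reverse of our choice. Lemma \ref{Gram} is a standard duality argument. Raising a character sum to a high power before taking its mean square is a device familiar from the work of Linnik and Elliott, and it is used in \cite{GS} and \cite{La}. High moments of sums over integers without small prime factors appear in \cite{BGGK}.

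The division of part (b) into two cases, and the final deduction, are Lamzouri's. Lemma \ref{Pell} and its proof follow \cite[Lemma 3.1]{La}, which is credited there to Granville, and counts of this kind go back to Hooley \cite{Ho}. The idea of improving a bound recursively through Poisson summation, used in Lemma \ref{Key}, comes from Heath-Brown \cite{HB}.

\begin{thebibliography}{99}

\bibitem{BGGK} J. Bober, L. Goldmakher, A. Granville and D. Koukoulopoulos,
\emph{The frequency and the structure of large character sums.}
J. Eur. Math. Soc. 20 (2018), 1759--1818.

\bibitem{CFGKY} G. Cherubini, A. Fazzari, A. Granville, V. Kala and P. Yatsyna,
\emph{Consecutive real quadratic fields with large class numbers.}
arXiv:2111.11549.

\bibitem{Da} H. Davenport,
\emph{Multiplicative number theory.}
Third edition, Graduate Texts in Mathematics 74, Springer, New York, 2000.

\bibitem{GS} A. Granville and K. Soundararajan,
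\emph{The distribution of values of $L(1,\chi_d)$.}
Geom. Funct. Anal. 13 (2003), 992--1028.

\bibitem{HB} D. R. Heath-Brown,
\emph{A mean value estimate for real character sums.}
Acta Arith. 72 (1995), 235--275.

\bibitem{Ho} C. Hooley,
\emph{On the Pellian equation and the class number of indefinite binary quadratic forms.}
J. Reine Angew. Math. 353 (1984), 98--131.

\bibitem{JLT} Y. Jiang, Y.-K. Lau and Z. Tang,
\emph{The quadratic large sieve on dyadic intervals.}
arXiv:2612.48721.

\bibitem{La} Y. Lamzouri,
\emph{Extreme values of class numbers of real quadratic fields.}
Int. Math. Res. Not. IMRN (2015); arXiv:1501.01003.

\bibitem{Li} J. E. Littlewood,
\emph{On the class number of the corpus $P(\sqrt{-k})$.}
Proc. London Math. Soc. 27 (1928), 358--372.

\bibitem{MW} H. L. Montgomery and P. J. Weinberger,
\emph{Real quadratic fields with large class number.}
Math. Ann. 225 (1977), 173--176.

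\bibitem{OAI} OpenAI,
\emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$.}
Preprint (2026), github.com/openai/math.

\end{thebibliography}

\end{document}
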